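\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\PG}{PG}
\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\fqm}{\mathbb F_{q^m}}
\newcommand{\fqt}{\mathbb F_{q^t}}
\newcommand{\dimq}{\dim_{\mathbb F_q}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bp}{\mathbf p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Generic Vectors and Fields of Linearity of Linear Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
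Let $L_U$ be an $\fq$-linear set of rank $N$ and minimum weight $a\ge2$ which spans $\PG(h-1,q^m)$ but does not fill it. For $q\ge m$, De Beule, Demuys, Polverino and Zullo proved that the span of $U$ over a suitable subfield $\fqt$ defines the same points, has a point of $\fqt$-weight one, and has $\fq$-dimension $N+t-a$. Their argument iterates a theorem of Csajb\'ok, Marino and Pepe and then applies a lower bound on the size of a linear set. We give a short proof that needs neither result. The subfield is generated by the scalars that keep a generic vector of $U$ inside $U$, and the dimension formula comes from the product rule for derivatives. A separate argument then shows that the assumption $q\ge m$ can be dropped.
\end{abstract}

\section{Introduction}

The point weights of a linear set reflect the fields over which it can be defined. If an $\fq$-subspace $U$ of an $\fqm$-vector space is closed under multiplication by $\fqt$, then all the weights of $L_U$ are multiples of $t$. Partial converses are of interest in finite geometry, where linear sets underlie many constructions~\cite{Polverino2010}. They also matter in coding theory, where they explain why the weights of certain rank-metric codes have a common divisor~\cite{PolverinoEtAl2023,ZulloEtAl2024}.

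Linear sets without points of weight one were studied from this point of view by Jena and Van de Voorde~\cite{JenaVandeVoorde2022}. Csajb\'ok, Marino and Pepe~\cite{CsajbokMarinoPepe2024} proved that, for $q\ge m$, such a set $L_U$ is also defined by the span $W$ of $U$ over a subfield $\fqt$ with $t>1$. Recently, De Beule, Demuys, Polverino and Zullo~\cite[Theorem~3.7]{DDPZ2026} determined how much larger than $U$ this span is. If $U$ has rank $N$ and minimum weight $a$, then $t$ can be chosen so that $L_W$ has a point of $\fqt$-weight one, and for such a choice
\[
  \dimq W=N+t-a.
\]
This is the main theorem of~\cite{DDPZ2026}, from which their puncturing theorems for rank-metric codes are derived.

Their proof, which develops an argument from~\cite{ZulloEtAl2024}, depends on two substantial results. The field is found by applying the theorem of~\cite{CsajbokMarinoPepe2024} repeatedly. The dimension is then found by counting points, using the lower bound of Adriaensen and Santonastaso~\cite{AdriaensenSantonastaso2024}. That bound extends one that De Beule and Van de Voorde~\cite{DeBeuleVandeVoorde2019} obtained with R\'edei polynomials.

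In this paper we obtain the field and the dimension together, without either result (Theorem~\ref{thm:main}). Take a basis $u_1,\ldots,u_N$ of $U$, extend the scalars by indeterminates $X_1,\ldots,X_N$, and put $\xi=\sum_jX_ju_j$. The scalars $\lambda$ for which $\lambda\xi$ stays in the extension of $U$ form a space of dimension $a$, and they generate a field $\fqt(X_1,\ldots,X_N)$. The identity
\[
  \lambda u_j=\frac{\partial(\lambda\xi)}{\partial X_j}-\frac{\partial\lambda}{\partial X_j}\,\xi
\]
shows that, in order to close $U$ under this field, it is enough to add the multiples of the single vector $\xi$. This adds exactly $t-a$ dimensions, and the assertions about points follow from Grassmann's formula. There is no iteration and no counting of points. The tools come from the theory of spaces of matrices of bounded rank~\cite{Flanders1962,Atkinson1983}; see Remark~\ref{rem:origin}.

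The construction uses $q\ge m$ only to see that a generic vector has weight $a$. As a supplement, we prove that this is true for every $q$, by means of the R\'edei polynomial method of~\cite{FancsaliSziklaiTakats2013,DeBeuleVandeVoorde2019}. Hence the two theorems quoted above from~\cite{CsajbokMarinoPepe2024} and~\cite{DDPZ2026} hold over all finite fields (Theorem~\ref{thm:all-q}). To our knowledge this is new.

\paragraph{Organization.}
Section~\ref{sec:preliminaries} fixes the notation and computes the weight of a generic vector. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:all-q}, which is not needed for that proof, removes the restriction on $q$.

\section{Preliminaries}\label{sec:preliminaries}

We fix a prime power $q$, the field $K=\fqm$, and a $K$-vector space $V$ of finite dimension $k$. A point is a one-dimensional $K$-subspace of $V$.

\subsection{Linear sets}

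\begin{definition}
A nonzero $\fq$-subspace $U$ of $V$ defines the \textbf{linear set}
\[
  L_U=\{Ku:u\in U\setminus\{0\}\},
\]
of \textbf{rank} $\dimq U$. The \textbf{weight} of a point $P$ is $w_U(P)=\dimq(U\cap P)$, and the \textbf{minimum weight} of $U$ is $\min\{w_U(P):P\in L_U\}$.
\end{definition}

If $t\mid m$ and $W$ is an $\fqt$-subspace, then $t$ divides $w_W(P)$, and the quotient is called the $\fqt$-weight of $P$. For any $\fq$-subspaces $U\subseteq W$, Grassmann's formula for $U$ and $W\cap P$ gives
\begin{equation}\label{eq:grassmann}
  w_W(P)-w_U(P)\le\dimq W-\dimq U.
\end{equation}

\subsection{Generic vectors}

Let $X=(X_1,\ldots,X_r)$ be a list of indeterminates and put $E=\fq(X)$. The extension $K(X)/E$ is Galois of degree $m$. Its group is generated by the automorphism that raises coefficients to the $q$-th power and fixes each $X_j$. Its intermediate fields are therefore the fields $\fqt(X)$ with $t\mid m$.

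Choose coordinates, so that $V=K^k$, and put $V(X)=K(X)^k\cong V\otimes_{\fq}E$. For an $\fq$-subspace $T$ of $V$, let $T(X)\cong T\otimes_{\fq}E$ be its $E$-span in $V(X)$. Thus
\[
  \dim_ET(X)=\dimq T.
\]
The formal derivatives $\partial_j=\partial/\partial X_j$ act coordinatewise on $V(X)$. They map $T(X)$ into itself, because $\partial_j(fv)=(\partial_jf)v$ for $f\in E$ and $v\in T$. They also map each field $\fqt(X)$ into itself.

\begin{definition}
Let $Z$ be a nonzero $\fq$-subspace of $V$ with basis $z_1,\ldots,z_r$. We call $\xi=X_1z_1+\cdots+X_rz_r$ a \textbf{generic vector} of $Z$. For a nonzero $\fq$-subspace $T$ of $V$, we put
\[
  A_T(\xi)=\{\lambda\in K(X):\lambda\xi\in T(X)\}.
\]
This is an $E$-vector space, isomorphic to $T(X)\cap K(X)\xi$.
\end{definition}

The following is a case of the standard generic rank lemma; compare~\cite[Lemma~2.1]{SeguinsPazzis2015}.

\begin{lemma}\label{lem:generic}
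If $\xi$ is a generic vector of $Z$, then
\[
  \dim_EA_T(\xi)\le\min\{w_T(P):P\in L_Z\},
\]
with equality when $q\ge m$.
\end{lemma}

\begin{proof}
Fix $\fq$-bases of $K$ and $V/T$, let $B_j$ be the matrix of the map $\lambda\mapsto\lambda z_j+T$, and put $B(X)=\sum_jX_jB_j$. This matrix has $m$ columns, and its kernel over $E$ is $A_T(\xi)$. For $c\in\fq^r\setminus\{0\}$, the kernel of $B(c)$ has dimension $w_T(P)$, where $P$ is the point spanned by $\sum_jc_jz_j$. Specialization cannot increase the rank, which gives the inequality.

Now let $q\ge m$. It suffices to show that each nonzero minor of $B(X)$ is nonzero at some $c\in\fq^r$. Such a minor is a homogeneous polynomial of degree at most $q$. If it contains a monomial $X_j^q$, it is nonzero at the $j$-th unit vector. Otherwise it has degree less than $q$ in each variable, so it cannot vanish on all of $\fq^r$.
\end{proof}

\section{Fields of linearity of linear sets}\label{sec:main}

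We can now prove the theorem of De Beule, Demuys, Polverino and Zullo.

\begin{theorem}[{\cite[Theorem~3.7]{DDPZ2026}}]\label{thm:main}
Suppose that $q\ge m$. Let $U$ be an $\fq$-subspace of $V$ of dimension $N$ and minimum weight $a>1$, and suppose that $h=\dim_K\langle U\rangle_K\ge2$ and $N\le(h-1)m$. Then $m$ has a divisor $t\ge a$ such that $W=\langle U\rangle_{\fqt}$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item $L_W=L_U$.
  \item $L_W$ has a point of $\fqt$-weight one.
\end{enumerate}
Moreover, every divisor $t\ge a$ of $m$ with these two properties satisfies
\[
  \dimq W=N+t-a,\qquad t\mid N-a,\qquad a\le t\le N-a.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the field.}
Let $\xi=X_1u_1+\cdots+X_Nu_N$ be a generic vector of $U$ and put $A=A_U(\xi)$. By Lemma~\ref{lem:generic},
\begin{equation}\label{eq:generic-weight}
  \dim_EA=a.
\end{equation}
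The ring $E[A]$ lies between $E$ and its finite extension $K(X)$, so it is a field. Hence $E[A]=F(X)$, where $F=\fqt$ for some $t\mid m$. Since $A\subseteq F(X)$, we have $t\ge a$. Put $W=\langle U\rangle_F$.

\emph{Step 2: the dimension of $W$.}
Consider the $E$-subspace
\[
  M=U(X)+F(X)\xi
\]
of $W(X)$. Its two summands meet in $A\xi$, so $\dim_EM=N+t-a$.

Let $\lambda\in A$. Then $\lambda\xi\in U(X)$ and $\lambda\in F(X)$, and both spaces are closed under $\partial_j$. Since $\partial_j\xi=u_j$, the product rule gives
\begin{equation}\label{eq:leibniz}
  \lambda u_j=\partial_j(\lambda\xi)-(\partial_j\lambda)\,\xi\in M
  \qquad(j=1,\ldots,N).
\end{equation}
Also $\lambda F(X)\xi\subseteq F(X)\xi$, and so $\lambda M\subseteq M$. It follows that $M$ is closed under multiplication by $E[A]=F(X)$. As $M$ contains $U$, we get $M=W(X)$, and therefore
\[
  \dimq W=N+t-a.
\]

\emph{Step 3: proof of \textup{(i)} and \textup{(ii)}.}
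For every $P\in L_W$, the $F$-linearity of $W$ and \eqref{eq:grassmann} give
\[
  t\le w_W(P)\le w_U(P)+t-a.
\]
Thus $w_U(P)\ge a>0$, so $P\in L_U$. This proves~(i). Taking $P$ with $w_U(P)=a$, we get $w_W(P)=t$, which proves~(ii).

\emph{Step 4: the other admissible divisors.}
Let $s\ge a$ be any divisor of $m$ such that $Z=\langle U\rangle_{\F_{q^s}}$ satisfies $L_Z=L_U$ and has a point of $\F_{q^s}$-weight one. Then $Z$ has minimum weight $s$. Let $X$ now be a list of $\dimq Z$ indeterminates, let $\zeta=\sum_jX_jz_j$ be a generic vector of $Z$, and put $\Lambda=K(X)\zeta$. Since $L_Z=L_U$, Lemma~\ref{lem:generic} gives
\[
  \dim_E(U(X)\cap\Lambda)=a,\qquad\dim_E(Z(X)\cap\Lambda)=s.
\]
Choose $\lambda\ne0$ with $\lambda\zeta\in U(X)$. As in \eqref{eq:leibniz}, $\lambda z_j\in U(X)+\Lambda$ for all $j$. So multiplication by $\lambda$ maps $Z(X)+\Lambda$ injectively into its own subspace $U(X)+\Lambda$. The two spaces thus have the same dimension over $E$, that is,
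\[
  \dimq Z+m-s=N+m-a.
\]
Hence $\dimq Z=N+s-a$. Finally, $g=\dim_{\F_{q^s}}Z\ge h\ge2$ and $N-a=(g-1)s$, so $s\mid N-a$ and $s\le N-a$.
\end{proof}

The assumptions $a>1$ and $N\le(h-1)m$ were not used, and $h\ge2$ served only for the last inequality. Step~4 is included because the divisor need not be unique.

\begin{example}
Let $m=8$ and $V=K^2$, and let $U=\F_{q^4}\times\F_{q^2}$. Then $N=6$ and $a=2$. Properties (i) and (ii) hold for $t=2$, with $W=U$, and also for $t=4$, with $W=\F_{q^4}\times\F_{q^4}$.
\end{example}

\begin{remark}\label{rem:origin}
In a linear space of matrices over a large enough field, every matrix maps the kernel of a matrix of maximum rank into the image of that matrix. This classical fact goes back to Flanders and Atkinson~\cite{Flanders1962,Atkinson1983}; see also~\cite[Section~6.1]{SeguinsPazzis2026}. Formula \eqref{eq:leibniz} is its generic form for the maps $\lambda\mapsto\lambda u+U$, where $u\in U$. Applied to these maps on $K$, the classical statement places $\lambda u_j$ in $U(X)+K(X)\xi$. The additional observation in Step~2 is that the coefficient of $\xi$ is a derivative of $\lambda$, and so stays in the field generated by $A$. Inequality \eqref{eq:grassmann} is used in a similar way in~\cite{DDPZ2026}.
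\end{remark}

\section{Linear sets over small fields}\label{sec:all-q}

In this section $q$ is arbitrary, and our aim is to establish \eqref{eq:generic-weight} by other means. For a row vector $\mathbf x=(x_1,\ldots,x_N)$ over a field containing $\fq$, write $\mathbf x^{[i]}=(x_1^{q^i},\ldots,x_N^{q^i})$. We use two textbook facts~\cite[Sections~1.2 and~1.3]{Goss1996}. First, $\mathbf x^{[0]},\ldots,\mathbf x^{[N-1]}$ are linearly independent if and only if $x_1,\ldots,x_N$ are linearly independent over $\fq$ (Moore's criterion). Second, in that case the product of $\Theta-x$ over all $x\in\langle x_1,\ldots,x_N\rangle_{\fq}$ is a polynomial of the form $\Theta^{q^N}+\sum_{i<N}c_i\Theta^{q^i}$.

Step~1 of the next proof recasts the degree estimate of Fancsali, Sziklai and Tak\'ats~\cite{FancsaliSziklaiTakats2013}, which was applied to linear sets in~\cite[Section~3]{DeBeuleVandeVoorde2019}. Step~2 is Kronecker's substitution, which also appears in Sziklai's work on blocking sets~\cite{Sziklai2026}.

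\begin{proposition}\label{prop:size}
Let $U$ be an $\fq$-subspace of $V$ of dimension $N\ge1$, let $\xi$ be a generic vector of $U$, and put $b=\dim_EA_U(\xi)$. Then $|L_U|\ge q^{N-b}$.
\end{proposition}

\begin{proof}
Identify $V$, as a $K$-vector space, with the field $\F_Q$, where $Q=q^{mk}$. Then $V(X)$ is the field $\F_Q(X)$. Two nonzero vectors span the same point exactly when their $(q^m-1)$-th powers agree, so the set
\[
  D=\{u^{q^m-1}:u\in U\setminus\{0\}\}
\]
has $|L_U|$ elements. Write $\xi=\sum_jX_ju_j$ and $\bu=(u_1,\ldots,u_N)$. We shall find an integer $n$ with $q^n\le|D|$ and $b\ge N-n$.

\emph{Step 1: a linear relation in one variable.}
Let $Y$ be an indeterminate and put $\bp=\bu^{[m]}-Y\bu$, so that $\bp^{[i]}=\bu^{[m+i]}-Y^{q^i}\bu^{[i]}$. The entries of $\bp$ are linearly independent over $\fq$. By Moore's criterion, there are unique $g_i\in\F_Q(Y)$ with
\begin{equation}\label{eq:relation}
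  \bu=\sum_{i=0}^{N-1}g_i\,\bp^{[i]}.
\end{equation}
We make three observations about their poles.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{$(Y-Y^Q)g_i$ is a polynomial.} The R\'edei polynomial $\prod_{u\in U}(\Theta-u^{q^m}+Yu)$ vanishes at the entries of $\bp$, and equals $\Theta^{q^N}+\sum_{i<N}c_i\Theta^{q^i}$ with $c_i\in\F_Q[Y]$. So the $\F_Q[Y]$-module generated by $\bp^{[0]},\ldots,\bp^{[N-1]}$ contains $\bp^{[N]}$, and is therefore closed under $\mathbf x\mapsto\mathbf x^{[1]}$. In particular it contains $\bp^{[mk]}-\bp=(Y-Y^Q)\bu$. The claim follows from the uniqueness of the $g_i$.

\item \emph{$g_i$ has no pole at any $y\in\F_Q\setminus D$.} The map $u\mapsto u^{q^m}-yu$ is injective on $U$, so the matrix with rows $\bp^{[0]},\ldots,\bp^{[N-1]}$ is nonsingular at $Y=y$. Now apply Cramer's rule.

\item \emph{$Y^{q^i}g_i$ has no pole at infinity.} The rows $Y^{-q^i}\bp^{[i]}$, for $0\le i<N$, take at infinity the linearly independent values $-\bu^{[i]}$. Apply Cramer's rule again.
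\end{enumerate}
By (a) and (b), $g_i=f_i/\prod_{y\in D}(Y-y)$ for a polynomial $f_i$. By (c), $q^i+\deg f_i\le|D|$ whenever $g_i\ne0$. Let $n$ be the largest index with $g_n\ne0$. Then $q^n\le|D|$.

\emph{Step 2: separating the variables.}
For indeterminates $Y_0,\ldots,Y_n$, consider the matrix with the $n+2$ rows
\begin{equation}\label{eq:rows}
  \bu,\qquad\bu^{[m+i]}-Y_i\,\bu^{[i]}\quad(i=0,\ldots,n).
\end{equation}
Each of its minors of order $n+2$, if there are any, has degree at most one in each $Y_i$. By \eqref{eq:relation}, it vanishes under the substitution $Y_i=Y^{q^i}$. This substitution sends distinct squarefree monomials to distinct powers of $Y$, so the minor is the zero polynomial. Hence the rows \eqref{eq:rows} are linearly dependent for all values of $Y_0,\ldots,Y_n$ in any field containing $\F_Q$.

\emph{Step 3: substituting the generic vector.}
Let $\tau$ be the automorphism of $\F_Q(X)$ that raises coefficients to the $q$-th power and fixes each $X_j$. The fixed fields of $\tau$ and $\tau^m$ are $E$ and $K(X)$, respectively. Put
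\[
  \eta=\tau^m(\xi)/\xi,\qquad\bv=\bu^{[m]}-\eta\,\bu.
\]
Taking $Y_i=\tau^i(\eta)$ in Step~2, we see that $\bu,\bv,\tau\bv,\ldots,\tau^n\bv$ are linearly dependent over $\F_Q(X)$. For the standard dot product we have $\bv\cdot X=0$, hence $\tau^i\bv\cdot X=0$ for all $i$, whereas $\bu\cdot X=\xi\ne0$. So $\bu$ does not occur in the dependence. Thus, for some $j$ with $0\le j\le n$, the vector $\tau^j\bv$ lies in the $\F_Q(X)$-span $H$ of the vectors $\tau^i\bv$ with $0\le i<j$.

The space $H$ contains $\bv$, has dimension at most $n$, and is invariant under $\tau$. Its basis in reduced row echelon form is unique, so it is fixed by $\tau$ and has entries in $E$. Consequently, the vectors $c\in E^N$ with $\bv\cdot c=0$ form an $E$-space of dimension at least $N-n$. For each such $c$, the element $u=\bu\cdot c$ of $U(X)$ satisfies $\tau^m(u)=\eta u$. Then $u/\xi$ is fixed by $\tau^m$, so it lies in $K(X)$, and hence in $A_U(\xi)$. The map $c\mapsto u/\xi$ is $E$-linear and injective, and therefore $b\ge N-n$.
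\end{proof}

\begin{theorem}\label{thm:all-q}
Theorem~\ref{thm:main} holds without the assumption $q\ge m$.
\end{theorem}

\begin{proof}
Let $U$ be any nonzero $\fq$-subspace of $V$, of dimension $N$ and minimum weight $a$, and let $b$ be as in Proposition~\ref{prop:size}. Each point of $L_U$ contains at least $q^a-1\ge q^{a-1}$ nonzero vectors of $U$, so
\[
  q^{N-b}\le|L_U|\le\frac{q^N-1}{q^a-1}<q^{N-a+1}.
\]
Hence $b\ge a$, while $b\le a$ by Lemma~\ref{lem:generic}. This proves \eqref{eq:generic-weight}, and Steps~1--3 of the proof of Theorem~\ref{thm:main} apply unchanged.

The same inequalities now show that $N-a=\lfloor\log_q|L_U|\rfloor$ depends only on the point set $L_U$. For $Z$ and $s$ as in Step~4 of that proof, we thus have $\dimq Z-s=N-a$, and the remaining assertions follow as before.
\end{proof}

\begin{remark}
With $a$ in place of $b$, the bound of Proposition~\ref{prop:size} already follows from~\cite{DeBeuleVandeVoorde2019,AdriaensenSantonastaso2024}. The point of the proposition is that the bound holds for $b$, which a priori could be smaller than $a$ when $q<m$.
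\end{remark}

\begin{remark}
In~\cite{DDPZ2026}, the divisor-gap criterion (Theorem~3.9) and the two puncturing theorems for rank-metric codes (Theorems~4.1 and~5.6) use $q\ge m$ only to invoke the result stated here as Theorem~\ref{thm:main}. By Theorem~\ref{thm:all-q}, all three are valid for every prime power $q$.
\end{remark}

\end{document}
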